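\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\newcommand{\nn}{\nonumber\\}
\newcommand{\MSbar}{\overline{\text{MS}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{Proton Lifetime beyond Leading Order\\
in $SO(10)$ Grand Unification\\
with Minimal Left-Right Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We consider proton decay in the $SO(10)$ theory whose left-right symmetric
stage is broken by Higgs doublets and whose Yukawa couplings come from
vector-like multiplets. We compute the Wilson coefficients at next-to-leading
order in the gauge couplings, including the one-loop matching at the
unification scale in closed form. We then show, with two-loop running and
one-loop thresholds, that the vector-like multiplets cannot shorten the
lifetime at fixed threshold corrections, whatever their number and masses.
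The rise of the unification scale always outweighs the larger gauge coupling.
This gives $\tau(p\to\pi^0e^+)\gtrsim1.4\times10^{37}\,e^{-1.02\eta}$ years,
where $\eta$ is a single threshold parameter. A signal at Hyper-Kamiokande
requires $\eta\gtrsim4.6$, while the minimal Higgs sector gives $\eta<0$ unless
its spectrum is strongly split.
\end{abstract}

\section{Introduction}

Grand Unified Theories (GUTs)~\cite{GG} account for the charges of the Standard
Model (SM) fermions, and $SO(10)$~\cite{SO10} does so with a single multiplet
per generation. Their most direct test is proton decay.

An economical version of $SO(10)$ passes through a left-right (LR) symmetric
stage that has one Higgs doublet for each $SU(2)$ and no bi-doublet~\cite{HH}.
The Yukawa couplings then require vector-like fermions near the LR-breaking
scale. Hamada, Ibe, Muramatsu, Oda and Yokozaki~\cite{HIMOY} observed that these
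fermions can raise the unified coupling to $\alpha_G\simeq1/7$ and enlarge the
Wilson coefficients of proton decay. Leaving the GUT threshold corrections
free, they found that Hyper-Kamiokande (Hyper-K) can probe gauge boson masses
$M_X$ above $10^{16}$\,GeV. The recent analysis in Ref.~\cite{CHHL} adds a Higgs
field in the $54$ and compares two spectra of the vector-like fermions.

Two questions remain. The rate in Ref.~\cite{HIMOY} uses tree-level matching
and one-loop anomalous dimensions, whose accuracy at such a large coupling is
unknown. Moreover, $M_X$ is tied to the measured couplings, so one should ask
whether the enhancement survives when the thresholds, rather than $M_X$, are
held fixed.

In this paper we answer both questions. We obtain the Wilson coefficients at
next-to-leading order (NLO) from $M_X$ down to the hadronic scale, for breaking
by $45$ or by $45+54$. To our knowledge this has not been done before in a
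non-supersymmetric $SO(10)$ model. We also derive a lower bound on the lifetime
that is uniform in the number and the masses of the extra multiplets. It shows
that they \emph{lengthen} the lifetime, and it turns the prospect for Hyper-K
into a condition on one combination of thresholds.

NLO corrections were studied for minimal $SU(5)$ in Ref.~\cite{DP}, and one-loop
matching for supersymmetric $SU(5)$ in Ref.~\cite{HKO}. The two-loop running in
QCD and in the SM and the one-loop electroweak matching are
known~\cite{NA,BCNS,DS}. Two-loop poles for general four-fermion operators are
tabulated in Ref.~\cite{ADMPV}. What we add is the matching at the GUT and LR
scales and the explicit running between them. It has also long been known that
complete multiplets raise $M_X$ at two loops~\cite{Langacker}. The interplay of
this effect with the running of their masses is familiar from supersymmetric
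models~\cite{Shifman}, and both effects are mentioned in Ref.~\cite{HH}. We are
not aware of an inequality for the lifetime. In supersymmetric $SU(5)$,
vector-like matter was found to enhance the decay~\cite{HKN}. The suppression
found in Ref.~\cite{CHIS} has a different origin, namely split masses and
fermion mixing.

Section~\ref{sec:model} defines the model. Section~\ref{sec:GCU} determines how
$M_X$ responds to the extra multiplets. Section~\ref{sec:NLO} gives the NLO
coefficients, and Sec.~\ref{sec:life} the lifetime. The loop calculations are
in two appendices that follow the summary.

\section{The setup of the $SO(10)$ model}
\label{sec:model}

The breaking chain is
\begin{equation}
SO(10)\underset{M_X}{\longrightarrow}
G_{\rm LR}=SU(3)_C\times SU(2)_L\times SU(2)_R\times U(1)_{B-L}
\underset{M_R}{\longrightarrow}G_{\rm SM},
\end{equation}
where $M_R\ge10^{10}$\,GeV is the $W_R$ mass. The scalars are a real $H_{45}$, a
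spinor $H_{16}$ and, optionally, a real $H_{54}$. Only the two colorless
doublets of $H_{16}$ are light, and the two $SU(2)$ couplings are equal. The
heavy gauge bosons are $X(3,2,2)_{-2/3}$ and $X'(3,1,1)_{4/3}$. We write
\begin{equation}
r=M_{X'}/M_X,\qquad \rho=r^2 .
\end{equation}
A fraction $\rho/4$ of $M_X^2$ comes from $H_{45}$ and the rest from $H_{54}$.
The minimal model of Ref.~\cite{HIMOY} has $r=2$.

The fermions are three spinors $F_{16}$ and any number of multiplets $E_{10}$
and $E_{45}$, with masses between $M_R$ and $M_X$. The models of
Ref.~\cite{HIMOY} have $N_E$ copies of each at $M_R$. We make the same two
approximations as that work.
\begin{itemize}
\item The fermions in the decay operator lie in $F_{16}$. Their Yukawa
couplings and their mixing are neglected.
\item The extra Yukawa couplings are left out of the gauge coupling running.
Their effect can be counted among the thresholds $\Delta_a$ below.
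\end{itemize}
We use the $\MSbar$ scheme, GUT-normalized $U(1)$ couplings, and the notation
\begin{equation}
t=\ln\mu,\qquad u_a=\frac{\alpha_a}{4\pi},\qquad I_a=\int u_a\,dt .
\end{equation}
The integrals run from $M_R$ to $M_X$ unless we say otherwise.

\section{Gauge Coupling Unification}
\label{sec:GCU}

The couplings obey $d(2\pi/\alpha_a)/dt=-a_a-\sum_bb_{ab}u_b$, where $b=2$
includes both $SU(2)$ factors. Above $M_R$ and without extra multiplets,
\begin{equation}
a^0=\Big(\frac92,-\frac{19}6,-7\Big),\qquad
b^0=\begin{pmatrix}23/4&27/2&4\\ 9/4&35/6&12\\ 1/2&9&-26\end{pmatrix}.
\end{equation}
The difference of the one-loop matching conditions for $\alpha_2$ and
$\alpha_3$~\cite{HH,HIMOY} is
\begin{equation}
\frac{2\pi}{\alpha_2(M_X)}-\frac{2\pi}{\alpha_3(M_X)}=\eta,\qquad
\eta\equiv-\frac16-\frac72\ln r+\Delta_2-\Delta_3 .
\label{eq:eta}
\end{equation}
The $\Delta_a$ contain the heavy scalar thresholds. We also put into them any
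$SO(10)$-breaking of the extra fermion masses at $\mu=M_X$, so that the
left-hand side is computed with masses that are symmetric at that scale.
For given $M_R$, Eq.~\eqref{eq:eta} fixes $M_X$. The remaining condition
relates $M_R$ to $\Delta_1$ and will not be needed.

We count $\Delta_a$ and $\ln r$ as $O(1)$. Two-loop running and one-loop
matching then determine $\ln M_X$ up to terms of $O(\alpha_G)$. This is the
next-to-leading-logarithmic (NLL) accuracy at which this section works.

Consider first the theory without extra multiplets, which we label by a
superscript $0$. We take $\alpha_a^{-1}(M_Z)=(59.07,29.66,8.55)$ and
$y_t(M_Z)=0.967$~\cite{AHS}. Between $M_Z$ and $M_R=10^{11}$\,GeV one has
$I_a=(0.0319,0.0480,0.0928)$ and $\int dt\,y_t^2/16\pi^2\simeq0.06$. The two-loop
SM equations give $\alpha_a^{-1}(M_R)=(45.33,39.93,32.10)$. For $\eta=0$ the
integrals above $M_R$ are $I_a=(0.0206,0.0233,0.0259)$, and Eq.~\eqref{eq:eta}
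reads $\frac{23}6\ln(M_X/M_R)=49.20-0.95$. Restoring $\eta$,
\begin{equation}
M_X^0\simeq2.9\times10^{16}\,e^{-0.257\eta}\ \text{GeV},\qquad
\alpha_G^0\simeq1/46 .
\label{eq:MX0}
\end{equation}
Since $a_2$ and $a_3$ do not change at $M_R$, a factor of ten in $M_R$ moves
$M_X^0$ by less than one percent.

Now add the extra multiplets. Let a Weyl fermion $f$ have Dynkin indices $n_a$
and Casimirs $C_b$. It contributes $\frac23n_a$ to $a_a$ and
$n_a(\frac{10}3C_A\delta_{ab}+2C_b)$ to $b_{ab}$, and its mass obeys
$d\ln m_f/dt=-6\sum_bC_bu_b$~\cite{MV}. A multiplet with mass $m$ at $M_X$ is
therefore split when it decouples:
\begin{equation}
\ln m_f=\ln m+6\int_{\ln m_f}^{t_X}\sum_bC_bu_b\,dt,\qquad t_X=\ln M_X .
\end{equation}
Its one-loop contribution to the left-hand side of Eq.~\eqref{eq:eta} is
$\frac23\sum_f(n_3-n_2)(t_X-\ln m_f)$. Because $\sum_f(n_3-n_2)=0$, only the
splitting survives, and it changes the two-loop term $+2C_b$ into $-2C_b$.
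The whole multiplet thus contributes
\begin{equation}
\int_{\ln m}^{t_X}dt\,\Big[a_E(15u_3-10u_2)-2\sum_{f,b}(n_3-n_2)C_bu_b\Big]
\equiv\int_{\ln m}^{t_X}dt\;a_E\;c\cdot u,
\end{equation}
with $a_E=2/3$ for $E_{10}$ and $16/3$ for $E_{45}$.

In $E_{10}$, $n_3-n_2$ equals $1$ for $(3,1,1)_{-2/3}+\text{c.c.}$ and $-1$ for
$(1,2,2)$. In $E_{45}$ it equals $3$ for $(8,1,1)$, $-2$ for $(1,3,1)$, $1$ for
$(3,1,1)_{4/3}+\text{c.c.}$, and $-2$ for $(3,2,2)_{-2/3}+\text{c.c.}$
With $C_1=\frac38(B-L)^2$, the sums $\sum_f(n_3-n_2)C_b$ are
$(\frac16,-\frac32,\frac43)$ and $(\frac13,-7,\frac{23}3)$. Hence
\begin{equation}
c^{10}=\Big(-\frac12,-\frac{11}2,11\Big),\qquad
c^{45}=\Big(-\frac18,-\frac{59}8,\frac{97}8\Big).
\end{equation}
Let $\delta$ denote the change caused by the extra multiplets at fixed $\eta$
and $M_R$. Then
\begin{equation}
\frac{23}6\,\delta t_X=-\frac74\delta I_1+\frac{19}6\delta I_2-38\,\delta I_3
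+\int dt\,\big[a_{10}(t)\,c^{10}+a_{45}(t)\,c^{45}\big]\cdot u ,
\label{eq:shift}
\end{equation}
where $a_{10}(t)$ and $a_{45}(t)$ sum $a_E$ over the multiplets lighter than
$\mu$.

At NLL order the right-hand side is evaluated on the one-loop solutions, which
meet at the same scale in both theories. They satisfy
\begin{equation}
\frac1{u_a}=\frac1{u_a^0}-w(t),\qquad w(t)=2\int^t(a_{10}+a_{45})\,dt' .
\end{equation}
The function $w$ is non-negative, non-decreasing and convex for every spectrum.
This has three consequences.
\begin{itemize}
\item Since $u_3^0\ge u_2^0\ge u_1^0$ and $\delta u_a=u_au_a^0w$, we have
$u_3\ge u_2\ge u_1$ and
\begin{equation}
\delta I_3\ge\delta I_2\ge\delta I_1\ge0 .
\label{eq:order}
\end{equation}
\item The function $1/u_3$ is positive and concave, so
$u_3/u_2-1=\frac{23}3(t_X-t)u_3$ decreases with $t$. At $10^{10}$\,GeV we have
$u_2/u_3=0.76$. Thus $4u_2\ge3u_3$ throughout, and
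\begin{equation}
(c^{10}-c^{45})\cdot u=\tfrac38(5u_2-3u_3-u_1)\ge0 .
\end{equation}
\item Integrating $d\ln u_a/dt$ in the two theories and subtracting gives
\begin{equation}
\int(a_{10}+a_{45})\,u_a\,dt=\tfrac12\delta\ln\alpha_G-a_a^0\,\delta I_a .
\label{eq:identity}
\end{equation}
\end{itemize}
We may therefore replace $c^{10}$ by $c^{45}$ in Eq.~\eqref{eq:shift} to get a
lower bound, and then use Eq.~\eqref{eq:identity}:
\begin{equation}
\frac{23}6\,\delta t_X\ge\frac{37}{16}\,\delta\ln\alpha_G
+\frac{375}8\delta I_3-\frac{323}{16}\delta I_2-\frac{19}{16}\delta I_1 .
\label{eq:MXbound}
\end{equation}
By Eq.~\eqref{eq:order}, $M_X$ grows at least as $\alpha_G^{111/184}$, which is
faster than the gauge coupling $g_G$.

\section{Wilson Coefficients at Next-to-Leading Order}
\label{sec:NLO}

The exchange of $X$ generates
$\mathcal L_{\rm eff}=\cC\,(\cO^{(1)}+\cO^{(2)})$, with
\begin{equation}
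\cO^{(1)}=(\overline{L_L^c}Q_L)(\overline{Q_R^c}Q_R),\qquad
\cO^{(2)}=(\overline{L_R^c}Q_R)(\overline{Q_L^c}Q_L).
\end{equation}
In $d=4-2\epsilon$ dimensions we define them through their Fierz form
$(\bar\psi_3\gamma^\mu P_L\psi_1)(\bar\psi_4\gamma_\mu P_L\psi_2)$. We use
anticommuting $\gamma_5$ and the evanescent operators of Ref.~\cite{BW}:
\begin{equation}
\gamma^\mu\gamma^\rho\gamma^\nu\otimes\gamma_\mu\gamma_\rho\gamma_\nu
\to(16-4\epsilon)\,\gamma^\mu\otimes\gamma_\mu,\qquad
\gamma^\mu\gamma^\rho\gamma^\nu\otimes\gamma_\nu\gamma_\rho\gamma_\mu
\to(4-8\epsilon)\,\gamma^\mu\otimes\gamma_\mu .
\label{eq:scheme}
\end{equation}

\subsection{Matching at the GUT scale}

The running mass $M_X$ is defined with the vacuum expectation values (VEVs)
that minimize the Landau-gauge effective potential, as in Ref.~\cite{MR}.
Here we take the extra fermions to be much lighter than $X$. Write
$s_i=m_i^2/M_X^2$ for the scalar masses, $L=\ln(M_X^2/\mu^2)$, and
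\begin{equation}
\ell(x,y)=\frac{x\ln x-y\ln y}{x-y},\qquad
F(x,y)=\frac{x+y}4-\frac{xy\ln(x/y)}{2(x-y)} .
\end{equation}
Appendix~\ref{app:match} gives $\cC(\mu)=(g_G^2/M_X^2)(1+u_G\zeta)$, with
\begin{align}
\zeta={}&\frac{149}8-\frac{11}4\rho
+\frac34\Big[\rho+\frac1{\rho-1}-(\rho-1)^2\Big]\ln\rho
-\Big(\frac{93}4-\frac32\rho\Big)L\nn
&-\frac94(8-\rho)\,\big\langle\ell(1,s)\big\rangle
-\frac34\rho(4-\rho)\,\ell(\rho,s_Y)-\sum_{ij}|t^A_{ij}|^2F(s_i,s_j).
\label{eq:zeta}
\end{align}
Here $t^A$ is any one $X$ generator acting on the real scalars, with the
Goldstone bosons included at zero mass. The field $Y$ is the physical
$(3,2,2)$ scalar. The average $\langle\cdots\rangle$ weights the mass
eigenstate $i$ by $\sum_{B\in X}|(\{t^A,t^B\}v)_i|^2$, where $v$ is the VEV.

In the minimal model this becomes
\begin{equation}
\zeta=\frac{61}8-7\ln2-\frac{69}4L
-\sum_{k=8,3,1}\kappa_k\Big[\frac{s_k}2+\frac{3s_k\ln s_k}{s_k-1}\Big]-\frac{s_Q}2 .
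\label{eq:zetamin}
\end{equation}
The weights $\kappa_k=(\frac43,\frac32,\frac16)$ belong to the octet, the pair
of weak triplets and the singlet in $H_{45}$, and $Q$ is the colored part of
$H_{16}$. At $\mu=M_X$, $\zeta$ falls from $+2.8$ for light scalars to $-8.2$
when all of them have mass $M_X$.

\subsection{Running and matching at lower scales}

Let $T_i$ be the generators on leg $i$, with all legs incoming and a factor
$\sqrt{u_a}$ included. Define
\begin{equation}
P_{ij}=T_i\cdot T_j,\quad P=P_{12}+P_{34},\quad S=(T_1+T_2)^2,\quad
\Omega=(T_1-T_2)\cdot(T_3-T_4).
\end{equation}
These are numbers for our operators, because each has a unique gauge
contraction. Appendix~\ref{app:gamma} shows that $\gamma=d\ln\cC/dt$ is
\begin{equation}
\gamma=6P+\frac94(\Omega^2-S^2)-9SP-3(P_{12}^2+P_{34}^2)
+\sum_au_aP_a\Big(\frac{31}3C_A+a_F-5a_S\Big)_a .
\label{eq:gamma}
\end{equation}
Here $P_a$ is the part of $P$ from the gauge factor $a$, and $a_F$ and $a_S$
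are the fermion and scalar parts of $a_a$. The inputs are in
Table~\ref{tab:group}. In the LR theory $a_F=4+a_{10}+a_{45}$, while
$a_S=\frac12$ for $U(1)$ and $\frac16$ for each $SU(2)$. Both operators have
\begin{align}
\gamma_{\rm LR}={}&-4u_3-9u_2-\tfrac12u_1
-\big(18+\tfrac23a_F\big)u_3^2-\big(\tfrac{265}8+\tfrac32a_F\big)u_2^2
+\big(\tfrac7{32}-\tfrac1{12}a_F\big)u_1^2\nn
&+15u_2u_3+\tfrac76u_1u_3+\tfrac{15}8u_1u_2 .
\label{eq:gammaLR}
\end{align}

\begin{table}[t]
\centering
\def\arraystretch{1.35}
\begin{tabular}{l|c|c|c|c}
 & $T\cdot T$, two quarks & $T\cdot T$, quark and lepton & $S$ & $|\Omega|$\\ \hline\hline
LR & $-\frac23u_3-\frac34u_2+\frac1{24}u_1$ & $-\frac34u_2-\frac18u_1$
 & $\frac43u_3+\frac16u_1$ & $0$\\
SM, $\cO^{(1)}$ & $-\frac23u_3-\frac2{15}u_1$ & $-\frac34u_2-\frac1{20}u_1$
 & $\frac43u_3+\frac1{15}u_1$ & $\frac25u_1$\\
SM, $\cO^{(2)}$ & $-\frac23u_3-\frac34u_2+\frac1{60}u_1$ & $-\frac25u_1$
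 & $\frac43u_3+\frac1{15}u_1$ & $0$\\
below $M_Z$ & $-\frac23u_3-\frac29u_{\rm em}$ & $-\frac23u_{\rm em}$
 & $\frac43u_3+\frac19u_{\rm em}$ & $\frac53u_{\rm em}$
\end{tabular}
\caption{\sl\small Group factors. The first two columns are $P_{12}$ and
$P_{34}$, in either order.}
\label{tab:group}
\end{table}

At $M_R$ and $M_Z$ we integrate out gauge bosons $V$ that conserve baryon
number. In Feynman gauge every diagram is proportional to
$-J_V/d$, with $J_V=1/\epsilon+1-\ln(M_V^2/\mu^2)$. By Eq.~\eqref{eq:scheme},
exchange within the pair $12$ or $34$ carries a factor $16-4\epsilon$. The
other four exchanges and the wave-function terms $\frac12T_i^2$ carry
$4-8\epsilon$. Let $P_V$ be the part of $P$ due to $V$. Since $\sum_iT_i=0$, the
group factors of the second set add up to $-P_V$. The total is
$-P_VJ_V(12+4\epsilon)/d$, and after subtraction
\begin{equation}
\cC_{\rm low}=\cC_{\rm high}
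\Big[1+\sum_VP_V\Big(3\ln\frac{M_V^2}{\mu^2}-\frac{11}2\Big)\Big].
\label{eq:lowmatch}
\end{equation}
For $W_R$ and $W$ we have $P_V=-u_2/2$. For $Z'$ and $Z$ we have
$P_V=P_{\rm high}-P_{\rm low}+u_2/2$. The $Z'$ mass is given by
$M_{Z'}^2=M_R^2(1+3u_1/2u_2)$ in terms of the LR couplings.

\section{Proton Lifetime}
\label{sec:life}

Let $A^{(i)}$ be the factor that takes the coefficient of $\cO^{(i)}$ from
$M_X$ to $2$\,GeV. The width for $p\to\pi^0e^+$ is
\begin{equation}
\frac1\tau=\frac{m_p}{8\pi}\Big(1-\frac{m_\pi^2}{m_p^2}\Big)^2W_0^2\,
\frac{g_G^4}{M_X^4}\,(1+u_G\zeta)^2\big[(A^{(1)})^2+(A^{(2)})^2\big].
\label{eq:width}
\end{equation}
We use $|W_0|=0.131$\,GeV$^2$~\cite{lattice}, as in Ref.~\cite{HIMOY}, which has
an error of about $10\%$.\footnote{We apply no conversion between evanescent
conventions to $W_0$. Defining the operators by scalar bilinears would multiply
$\cC$ by $1-3P\simeq1.05$ at $2$\,GeV; see Appendix~\ref{app:gamma}.}

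\subsection{The rate at given $M_X$ and $\alpha_G$}

The benchmark of Ref.~\cite{HIMOY} has $N_E=3$, all extra fermions at
$M_R=10^{11}$\,GeV, and $M_X=10^{16.5}$\,GeV. Four quadrature steps of its
two-loop equations give
\begin{center}
\begin{tabular}{c|ccccc}
$\ln(\mu/M_R)/2\pi$&0&1&1.5&1.8&2.016\\ \hline
$\alpha_1^{-1}$&53.5&30.6&19.0&11.9&6.8\\
$\alpha_2^{-1}$&39.9&24.2&16.1&11.0&7.1\\
$\alpha_3^{-1}$&32.1&19.9&13.5&9.3&6.1
\end{tabular}
\end{center}
and $I_a=(0.0441,0.0517,0.0622)$. The end point is close to the values
$(6.9,7.3,6.0)$ quoted there. Table~\ref{tab:A} then gives
$A^{(1)}\simeq5.2$ and $A^{(2)}\simeq5.5$.

\begin{table}[t]
\centering
\begin{tabular}{l|cc}
 & $\ln A^{(1)}$ & $\ln A^{(2)}$\\ \hline\hline
running, $2$\,GeV to $M_Z$ & $0.248$ & $0.248$\\
matching at $M_Z$ & $0.010$ & $0.012$\\
running, $M_Z$ to $M_R=10^{11}$\,GeV & $0.622+0.010$ & $0.660+0.010$\\
matching at $M_R$ & $0.006$ & $0.005$\\ \hline
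running above $M_R$, no extra matter, $\eta=0$ & $0.324+0.002$ & $0.324+0.002$\\
running above $M_R$, $N_E=3$ benchmark & $0.736+0.025$ & $0.736+0.025$
\end{tabular}
\caption{\sl\small Contributions to $\ln A^{(i)}$. A sum shows the one-loop and
two-loop parts of $\gamma$. The first row uses $\alpha_s=0.301$, $0.225$ and
$0.118$ at $2$\,GeV, $m_b$ and $M_Z$.}
\label{tab:A}
\end{table}

The NLO terms below $M_X$ raise $A^{(i)}$ by about $5\%$. Our values are still
below the $5.9$ and $6.0$ of Ref.~\cite{HIMOY}, mainly because we integrate
$\gamma$ along the two-loop couplings and stop at $2$\,GeV. For
$\alpha_G=1/6.7$ and scalar masses up to $M_X$, the GUT matching factor lies
between $0.90$ and $1.03$. Therefore
\begin{equation}
\tau_{\rm NLO}\simeq(1.6\text{--}2.1)\times10^{35}\ \text{years},
\end{equation}
compared with $1.4\times10^{35}$ years from the earlier factors. At leading
order, a factor of two in the matching scale changes the amplitude by
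$\frac{69}2u_G\ln2\simeq28\%$. Equation~\eqref{eq:zetamin} cancels this
dependence at $O(u_G)$.

\subsection{A lower bound for every vector-like spectrum}

We now let unification determine $M_X$. At NLL order,
Eqs.~\eqref{eq:width} and \eqref{eq:gammaLR} give
\begin{equation}
\ln\frac\tau{\tau^0}=4\,\delta t_X-2\,\delta\ln\alpha_G
-8\,\delta I_3-18\,\delta I_2-\delta I_1 .
\label{eq:ratio}
\end{equation}
The negative terms are the enhancement found in Ref.~\cite{HIMOY}. We insert
Eq.~\eqref{eq:MXbound} and then use Eq.~\eqref{eq:order}:
\begin{align}
46\ln\frac\tau{\tau^0}
&\ge19\,\delta\ln\alpha_G+1882\,(\delta I_3-\delta I_2)
+85\,(\delta I_2-\delta I_1)-18\,\delta I_1\nn
&\ge19\,\delta\ln\alpha_G-18\,\delta I_1 .
\end{align}
It remains to bound $\delta I_1$. Both $u_1^0$ and $w$ grow with $t$, so
\begin{equation}
\frac{\delta u_1}{u_1}=u_1^0w\le1-\frac{\alpha_G^0}{\alpha_G}\le\delta\ln\alpha_G .
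\end{equation}
Also $d\ln u_1/dt\ge9u_1$ and $\alpha_1(M_R)>1/60$. For $\alpha_G<1$ this gives
$I_1\le\frac19\ln60<\frac12$, and hence
$\delta I_1\le\frac12\delta\ln\alpha_G$. We conclude that
\begin{equation}
\tau\ \ge\ \tau^0\Big(\frac{\alpha_G}{\alpha_G^0}\Big)^{5/23}\ \ge\ \tau^0 .
\label{eq:bound}
\end{equation}

The reference value follows from Eqs.~\eqref{eq:MX0} and \eqref{eq:width}, with
$A^{(1)}=3.40$ and $A^{(2)}=3.53$ from Table~\ref{tab:A}:
\begin{equation}
\tau^0\simeq1.4\times10^{37}\ \text{years}\times e^{-1.02\eta}
\Big(\frac{0.131\ \text{GeV}^2}{W_0}\Big)^2 .
\label{eq:tau0}
\end{equation}
An error of $0.0009$ in $\alpha_s(M_Z)$ is equivalent to $0.4$ in $\eta$, or a
factor $1.5$ in $\tau^0$.

As an example, take $N_E=3$ with a common mass such that $\alpha_G=1/10$. The
one-loop solutions give $\delta I_a=(0.0181,0.0232,0.0271)$. The negative terms
in Eq.~\eqref{eq:ratio} would shorten the lifetime by a factor $41$. However,
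Eq.~\eqref{eq:shift} raises $M_X$ by a factor $3.1$, and the lifetime becomes
$2.3$ times longer.

\subsection{Implications for Hyper-Kamiokande}

The Hyper-K sensitivity adopted in Ref.~\cite{HIMOY} is $1.3\times10^{35}$
years~\cite{HK}. By Eqs.~\eqref{eq:bound} and \eqref{eq:tau0}, a signal requires
\begin{equation}
\eta\gtrsim4.6
\label{eq:HK}
\end{equation}
for every vector-like spectrum. For $r=2$ this means
$\Delta_2-\Delta_3\gtrsim7$. For $\Delta_2=\Delta_3$ it means $r\lesssim0.26$,
in line with the role of small $r$ in Refs.~\cite{HH,CHHL}.

In the minimal model $\eta$ can be computed. A scalar of mass $m$ adds
$\ln(M_X/m)$, times its contribution to $a_a$, to $\Delta_a$. With
$SO(10)$-symmetric fermion masses,
\begin{equation}
\eta=-2.59+\frac13\ln\frac{M_X}{m_3}-\frac12\ln\frac{M_X}{m_8}
-\frac16\ln\frac{M_X}{m_Q}.
\end{equation}
This applies in particular to the axion model of Ref.~\cite{HIMOY}, where the
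fermion masses come from a gauge singlet. Suppose $m_8,m_Q\le3M_X$. If
$m_3\ge10^{-2}M_X$, then $\eta\le-0.3$ and
\begin{equation}
\tau\gtrsim2\times10^{37}\ \text{years},
\end{equation}
two orders of magnitude beyond Hyper-K. Equation~\eqref{eq:HK} can be met only
with weak triplets as light as $m_3\lesssim10^{-8}M_X$. Light triplets also
arise in a different $SO(10)$ model with small Higgs
representations~\cite{PSZ}.

We add two remarks on the scope of these results.
\begin{itemize}
\item The bound compares theories with the same $\eta$. It does not conflict
with the observable region in Ref.~\cite{HIMOY}, where the $\Delta_a$ were
free, but it identifies the thresholds that this region needs.
Reference~\cite{CHHL} reports a shorter lifetime for its lighter spectrum at
fixed LR scale with $r$ adjustable, which is a different comparison.
\item Equation~\eqref{eq:bound} is an NLL statement. Its $O(\alpha_G)$
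corrections involve three-loop running and two-loop matching of the gauge
couplings. We have not computed them, and they may be sizable for
$\alpha_G\gtrsim0.1$. The NLO relation \eqref{eq:width} between $\tau$, $M_X$
and $\alpha_G$ does not depend on them.
\end{itemize}

\section{Summary}

We have extended the calculation of proton decay in the $SO(10)$ model with
minimal LR symmetry to NLO in the gauge couplings. The results are the GUT
matching \eqref{eq:zeta}, the two-loop running \eqref{eq:gammaLR} and the
matching \eqref{eq:lowmatch} at the LR scale. At the strongly coupled benchmark
the NLO terms change the amplitude by about ten percent or less, and they
remove a larger scale ambiguity.

We have also shown that, at NLL order and fixed thresholds, the vector-like
multiplets can only lengthen the lifetime. The reach of Hyper-K is therefore
governed by the single parameter $\eta$. Within this framework, an observation
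of $p\to\pi^0e^+$ would point to a Higgs sector beyond $45+16$, to very light
weak triplets, or to another large source of $SO(10)$-breaking thresholds such
as split vector-like masses.

\appendix
\section*{Appendix}

\section{One-Loop Matching at the GUT Scale}
\label{app:match}

We set all external momenta to zero, so that the loops of the effective theory
are scaleless. We use Landau gauge, in which the Goldstone bosons and ghosts
are massless. Tadpoles cancel by the definition of the VEV, and light fermion
loops vanish. We set $M_X=\mu=1$, drop a factor $u_G$, and write $x_B$ for the
squared mass of the gauge boson $B$. The basic integral is
\begin{equation}
J(x,y)=16\pi^2\int\frac{d^dk}{(2\pi)^d}\frac1{(k^2+x)(k^2+y)}
=\frac1\epsilon+1-\ell(x,y),\qquad J(0,0)=0 .
\end{equation}
The correction is $\zeta=2V-\Pi+\mathcal B$, from the vertices, the $X$
self-energy and the boxes.

\paragraph{Diagrams.}
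Let $A$ be the exchanged $X$ boson. Between two transverse propagators, its
triple gauge vertex reduces to $2k^\mu g^{\nu\rho}$. This gives the first term of
\begin{equation}
V=\sum_{B,C}(f^{ABC})^2\Big[\frac{d-1}dJ(x_B,x_C)
-\frac{(d-1)(d-4)}{2d}J(x_B,0)\Big].
\label{eq:V}
\end{equation}
The second term combines the abelian vertex graph with the wave-function
factors, through $T^BT^AT^B-\frac12\{T^BT^B,T^A\}=-\frac12[T^B,[T^B,T^A]]$.

For scalars, the seagull and bubble graphs add up to $F$. A vector acts as
$d-1$ scalars, except that its seagull graph has an extra factor $1-1/d$. The
mixed graph has the vertex $h^{AB}=\{t^A,t^B\}v$, where $|t^Av|=1$. Thus
$\Pi=\Pi_{VV}+\Pi_{VS}+\Pi_{SS}$, with
\begin{align}
\Pi_{VV}&=(d-1)\sum_{B,C}(f^{ABC})^2\Big[F(x_B,x_C)+\frac{x_B}dJ(x_B,0)\Big],\nn
\Pi_{VS}&=-\frac{d-1}d\sum_{B,i}|h_i^{AB}|^2J(x_B,s_i),\qquad
\Pi_{SS}=\sum_{ij}|t_{ij}^A|^2F(s_i,s_j).
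\end{align}

In the direct and crossed boxes, Eq.~\eqref{eq:scheme} gives the factors
$(16-4\epsilon)/d$ and $(4-8\epsilon)/d$. The longitudinal parts of the two
projectors add $-2+1/d$ to each. Including the relative sign of the crossed
box,
\begin{equation}
\mathcal B=-\sum_{B,C}\frac{J(x_B,0)-J(x_C,0)}{x_C-x_B}\,
\frac{9\,G_\parallel+(3+4\epsilon)\,G_\times}d .
\label{eq:B}
\end{equation}
Here $G_\parallel$ and $G_\times$ are $T^BT^C\otimes T^BT^C$ and
$T^BT^C\otimes T^CT^B$, projected on the operator and divided by the tree-level
group factor.

\paragraph{Group factors.}
Conservation of $B-L$ allows only the pairs $(\text{light},X)$ and $(X',X)$.
For either ordering of the first pair, $\sum(f^{ABC})^2$ is the $G_{\rm LR}$
Casimir of $X$, namely $\sum_k\kappa_k=3$. Since $C_A=8$, it equals $1$ for
either ordering of the second pair.

A direct box inserts one exchange on the incoming or the outgoing pair. Summed
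over both orderings, $G_\parallel$ is therefore $P$ at unit couplings. This is
$-\frac94$ for $G_{\rm LR}$. For the Pati--Salam group, under which both pairs
are $(6,1,1)$, it is $-\frac{11}4$, which leaves $-\frac12$ for $X'$. The
commutation relations give $G_\times-G_\parallel=3$ and $1$. Hence
\begin{equation}
(G_\parallel,G_\times)=\big(-\tfrac94,\tfrac34\big)\ \ \text{for }(\text{light},X),
\qquad \big(-\tfrac12,\tfrac12\big)\ \ \text{for }(X',X).
\end{equation}

Next consider $\sum|h^{AB}|^2$. For an adjoint VEV, each pair has weight
$(q_A+q_B)^2(f^{ABC})^2$, where $q=0,\pm1,\pm2$ are the eigenvalues of the VEV.
This gives $12$ for $B\in X$, of which $4\kappa_k$ falls on the scalar $k$, and
$9$ for $B\in X'$. The VEV of the $54$ is annihilated by $X'$ and by $[X,X]$.
Thus $h^{AB}=[t^B,t^A]v$ for $B\in X'$, with weight $1$. For $B\in X$ we have
$h^{AB}=2t^Bt^Av$, with weight $4(10-4)=24$, where $10$ and $4$ are the Casimirs
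of the $54$ and of $(6,2,2)$.

Adding the two VEVs with fractions $\rho/4$ and $1-\rho/4$ gives $24-3\rho$ for
$B\in X$ and $1+2\rho$ for $B\in X'$. The component of $h^{AB}$ along the
Goldstone boson of $C$ has modulus $|f^{ABC}(x_A-x_B)|/\sqrt{x_C}$. It vanishes
for $B\in X$. For $B\in X'$ it takes the weight $(\rho-1)^2$ and leaves
$\rho(4-\rho)$ for $Y$. For light $B$ the vertex involves only a Goldstone
boson, and the integral is scaleless.

\paragraph{Result.}
After subtracting the poles and restoring $L$,
\begin{align}
2V&=\tfrac{35}2-3\ell(1,\rho)-12L,\nn
-\Pi_{VV}&=-\tfrac{17}8(4+\rho)+3\ell(1,\rho)+\tfrac34\rho\ln\rho+\tfrac34(4+\rho)L,\nn
-\Pi_{VS}&=(25-\rho)\big(\tfrac58-\tfrac34L\big)
-\tfrac34\big[(\rho-1)^2\ln\rho+\rho(4-\rho)\ell(\rho,s_Y)
+(24-3\rho)\langle\ell(1,s)\rangle\big],\nn
\mathcal B&=-6+\frac{3\ln\rho}{4(\rho-1)}+\tfrac92L .
\end{align}
Together with $-\Pi_{SS}$, these add up to Eq.~\eqref{eq:zeta}.

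In the minimal model, $X$ connects each physical scalar of $H_{45}$ to a
Goldstone boson with weight $2\kappa_k$. In $H_{16}$, half of the total weight
$4$ connects $Q$ to the light doublets, and the rest connects $Q$ to itself.
Using $F(0,s)=s/4$ and $F(s,s)=0$, we obtain Eq.~\eqref{eq:zetamin}.

\paragraph{Checks.}
\begin{itemize}
\item In Landau gauge a VEV in a representation with Casimir $C$ obeys
$d\ln v/dt=3Cu_G$. Hence $d\ln(g_G^2/M_X^2)/dt=-(60-3\rho)u_G$. The term in $L$
adds $(\frac{93}2-3\rho)u_G$. The sum is $-\frac{27}2u_G$ for every $\rho$, in
agreement with Eq.~\eqref{eq:gammaLR}.
\item For $\rho\to0$ the matching must factorize through the Pati--Salam group.
There $\sum(f^{ABC})^2=4$ and $(G_\parallel,G_\times)=(-\frac{11}4,\frac54)$,
which give the constant $16-\frac{17}2+15-\frac{53}8=\frac{127}8$. Removing
$X'$ with the Feynman-gauge formula \eqref{eq:lowmatch} adds
$\frac{11}4-\frac32\ln\rho$. The total, $\frac{149}8-\frac32\ln\rho$, agrees with
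Eq.~\eqref{eq:zeta}.
\item Applied to muon decay, Eqs.~\eqref{eq:V}--\eqref{eq:B} give
\begin{equation}
\zeta_W=\tfrac54+\tfrac58\rho+\tfrac34(2-\rho)\ell(1,\rho)-\tfrac34\ell(1,s)
-\tfrac18s-\tfrac34(2+\rho)L,
\end{equation}
where now $\rho=M_Z^2/M_W^2$, $s=m_h^2/M_W^2$ and $L=\ln(M_W^2/\mu^2)$. Take the
benchmark $\MSbar$ parameters of Ref.~\cite{MR}, and add the top loop
$3y_t^2[\ln(m_t^2/\mu^2)-\frac12]$ to $g_2^2\zeta_W$. One finds
$\sqrt2G_Fv^2-1=(2.13-1.63)/16\pi^2=3.2\times10^{-3}$. The two-loop value at
that benchmark is $3.1\times10^{-3}$. This tests the finite terms.
\end{itemize}

\section{Two-Loop Anomalous Dimension}
\label{app:gamma}

Our operators have no penguin contractions. The two-loop part $\gamma^{(1)}$ is
then a polynomial in the $T_i$ whose coefficients do not depend on the gauge
group or the representations. We fix them from known cases.

The scheme \eqref{eq:scheme} respects Fierz symmetry~\cite{BW}. So
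$\gamma^{(1)}$ is invariant under $1\leftrightarrow2$, under
$3\leftrightarrow4$, and under exchange of the two pairs. This excludes
$f^{abc}T_1^aT_2^bT_3^c$. Put $C_i=T_i^2$, $D=(T_1-T_2)^2=S-4P_{12}$ and
$D'=(T_3-T_4)^2=S-4P_{34}$. With $\sum_iT_i=0$, the general form is
\begin{align}
\gamma^{(1)}={}&z_1S^2+z_2S(D+D')+z_3\big[(C_1-C_2)^2+(C_3-C_4)^2\big]\nn
&+z_4(D^2+D'^2)+z_5DD'+z_6\Omega^2+\sum_au_a(k_aP_a+k_a'S_a).
\end{align}
The last sum contains the commutator and vacuum polarization terms.

\paragraph{Conserved currents.}
Let the legs $1,3$ be charged under one group and $2,4$ under another. The
operator is then a product of conserved currents, so $\gamma=0$. Here
$S=D=D'=-\Omega=C_1+C_2$ and $P=0$. Therefore
\begin{equation}
z_3=k_a'=0,\qquad z_1+2z_2+2z_4+z_5+z_6=0 .
\label{eq:sum}
\end{equation}

\paragraph{Scalar densities.}
Let the legs $1,2$ be charged under one group and $3,4$ under another. Then
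$S=\Omega=0$, $D=4C_1$ and $D'=4C_3$. If the operator is defined as a product of
scalar bilinears, its coefficient $\cC_s$ runs like a product of two masses.
Each mass obeys~\cite{MV}
\begin{equation}
\frac{d\ln m}{dt}=-6C_i-3C_i^2+u_aC_i\Big(-\frac{97}3C_A+5a_F+11a_S\Big).
\end{equation}
In that definition, the factor $12+4\epsilon$ above Eq.~\eqref{eq:lowmatch} is
replaced by $d^2-(d-2)^2=12-8\epsilon$. Hence $\cC_s=(1-3P)\,\cC$, and
$\gamma=\gamma_s+6\sum_aa_au_aP_a$. With $a_a=-\frac{11}3C_A+a_F+a_S$ we find
\begin{equation}
z_4=-\frac3{16},\qquad z_5=0,\qquad k_a=\frac{31}3C_A+a_F-5a_S .
\end{equation}

\paragraph{Four quarks in $SU(N)$.}
In units of $u^2$, the color-symmetric and antisymmetric operators
have~\cite{BW}
\begin{equation}
\gamma_\pm^{(1)}=\frac{N\mp1}{2N}\Big[-21\pm\frac{57}N\mp\frac{19}3N\pm\frac43n_f\Big]
=x\Big[-42x-72C_F+\frac{89}3N+\frac43n_f\Big],
\end{equation}
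where $x=(\pm1-1/N)/2$. In this case $S=2(C_F+x)$, $D=D'=2(C_F-x)$ and
$\Omega^2=2NC_F$. We use Eq.~\eqref{eq:sum} and the identity
$C_F^2=-x^2-xN+2xC_F+\frac12NC_F$. The general form becomes
\begin{equation}
-16z_2x^2+16(z_1+z_2)\,xC_F+4z_6\,xN+2kx .
\end{equation}
The functions $x^2$, $xC_F$ and $xN$ are linearly independent. The first two
give $z_2=\frac{21}8$ and $z_1=-\frac{57}8$, and Eq.~\eqref{eq:sum} gives
$z_6=\frac94$. Eliminating $D$ and $D'$ yields Eq.~\eqref{eq:gamma}.

Two checks remain. The terms in $N$ and $n_f$ were not used, and they come out
correctly: $9N+2k=\frac{89}3N+\frac43n_f$. For the proton decay operator in
QCD, Eq.~\eqref{eq:gamma} gives $\gamma=-4u_3-(18+\frac49n_f)u_3^2$, which is
the known result for mixed chirality~\cite{NA}.

\end{document}
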